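\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks, linkcolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{rem}{Remark}

\newcommand\ddd{\,\mathrm{d}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\Ea{\mathcal{E}_{\alpha}}

\begin{document}
\title[A short proof for $L^p$ extremals on fractional surfaces]{A short proof of the existence of $L^p$ extremals for Fourier extension to fractional surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di, Liu and Yan proved that the scale-invariant $L^p\to L^q$ Fourier extension inequality for the surface $(\xi,|\xi|^{\alpha})$, $\alpha>2$, has extremals when $1\leq p\leq 2$, and that its extremal sequences are precompact up to symmetries when $1<p\leq 2$. We deduce this theorem directly from the Stein--Tomas inequality on one annulus. The proof uses no bilinear restriction estimate, refined Strichartz estimate or $L^2$ profile decomposition.
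\end{abstract}
\maketitle

\section{Introduction}
Fix $d\geq 1$ and $\alpha>2$. The Fourier extension operator of the fractional surface $\{(\xi,|\xi|^{\alpha}):\xi\in\bR^d\}$ is
\[
\Ea f(z):=\int_{\bR^d}e_z(\xi)f(\xi)\ddd\xi,\qquad e_z(\xi):=e^{i(x\cdot\xi+t|\xi|^{\alpha})},\qquad z=(x,t)\in\bR^{d+1}.
\]
It is classical, going back to Kenig--Ponce--Vega \cite{KPV1991}, that for $1\leq p\leq 2$ it extends to a bounded operator
\begin{equation}\label{E:extension}
\|\Ea f\|_{L^q(\bR^{d+1})}\leq M_{\alpha,p}\|f\|_{L^p(\bR^d)},\qquad q=\frac{d+\alpha}{d}\,p'.
\end{equation}
Here $M_{\alpha,p}$ stands for the best constant. An \textit{extremal} is a function of unit $L^p$ norm that gives equality in \eqref{E:extension}. An \textit{extremal sequence} is a sequence $\{f_n\}$ of unit $L^p$ norm with $\|\Ea f_n\|_{L^q}\to M_{\alpha,p}$. Neither side of \eqref{E:extension} changes under the \textit{symmetries}
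\[
\mathcal{G}(h,z)f(\xi):=h^{-d/p}e_{-z}(\xi)f(\xi/h),\qquad h>0,\quad z\in\bR^{d+1}.
\]
We say that $\{f_n\}$ is \textit{precompact up to symmetries} if, for suitable $(h_n,z_n)$, some subsequence of $\{\mathcal{G}(h_n,z_n)f_n\}$ converges in $L^p$.

When $p=2$, Hilbert space methods apply to such questions. Fanelli--Vega--Visciglia \cite{FVV2011,FVV2012} showed that for non-endpoint inequalities these methods give extremals without any refined Strichartz estimate. An endpoint $L^2$ inequality for the fractional surface was studied by Di--Yan \cite{DY2024}.

When $p\neq2$, subtracting a weak limit can increase the norm of a sequence, and the Hilbert space argument breaks down. Stovall \cite{Stovall2020} overcame this for the paraboloid. She first localizes an extremal sequence in frequency and in size by means of Tao's bilinear estimate \cite{Tao2003}, and then converts the $L^2$ profile decomposition of the truncated sequence into an $L^p$ one. Her scheme has since been carried out for the moment curve \cite{BS2023}, the sphere \cite{FS2024}, the cone \cite{NOST2023} and the hyperbolic paraboloid \cite{BOS2026}. Di--Liu--Yan \cite{DLY2024} carried it out for the fractional surface, building the required $L^2$ profile decomposition on the results of \cite{DY2024}.

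\textbf{The purpose of this note is to give a short and direct proof of their theorem}, which is stated for $d\geq 2$ in \cite[Theorem 1.1]{DLY2024}.

\begin{thm}\label{T:main}
Let $d\geq 1$ and $\alpha>2$. For every $p\in[1,2]$ the inequality \eqref{E:extension} has an extremal. For every $p\in(1,2]$, each extremal sequence is precompact up to symmetries.
\end{thm}

\begin{rem}
The conditional extension to $p>2$ noted in \cite{DLY2024} follows from the same argument. The changes are given at the end of Section~\ref{S:convergence}.
\end{rem}

The proof rests on the fact that, away from the origin, the Stein--Tomas inequality controls $\Ea f$ in $L^s$ for an exponent $s$ strictly below $q$. We use this twice. First, it forces very different frequency scales to have almost disjointly supported extensions. So once we dilate $f_n$ to put half of its mass in the unit ball, no mass can escape to $0$ or $\infty$. Second, it shows that a bounded number of unit cubes in space-time carry almost all of $\int|\Ea f_n|^q$. Translating these cubes to the origin produces weak limits $\phi^j$ with $\sum_j\|\phi^j\|_{L^p}^q\geq1$. On the other hand, a Hausdorff--Young inequality gives $\sum_j\|\phi^j\|_{L^p}^{p'}\leq1$. Since $q>p'$, one of the weak limits has norm one. We never truncate the size of $f_n$ and never subtract a weak limit from it, so there are no profile remainders to estimate. The case $p=2$ needs no separate treatment.

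Several of these ideas have earlier sources. The order of the two localizations, the bound on $\sum_j\|\phi^j\|_{L^p}^{p'}$ and its comparison with the exponent $q$ are due to Stovall \cite[Proposition 4.1 and Lemma 4.3]{Stovall2020}; the dual form of the bound appears in \cite{FS2024}. We reprove it by the interpolation argument for F.~Riesz's theorem on bounded orthonormal systems. Fixing the scale by a mass condition and excluding dichotomy by convexity is in the spirit of Lions \cite{Lions1984}. Listing local pieces by decreasing size and grouping them by relative position comes from the wavelet approach of Jaffard \cite{Jaffard1999} and Bahouri--Cohen--Koch \cite{BCK2011}. Our contribution is to show that, for $\alpha>2$, these elementary devices replace all the bilinear and $L^2$ machinery in \cite{DLY2024}.

Section~\ref{S:preliminaries} proves two preliminary lemmas. Section~\ref{S:convergence} contains the two localizations and the proof of Theorem~\ref{T:main}.

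As for notation, $X\lesssim Y$ means $X\leq CY$ with $C$ depending only on $d,\alpha,p$. We write $\|\cdot\|_r$ for the $L^r$ norm over the whole space, $\chi_A$ for the indicator of $A$, and $M:=M_{\alpha,p}$. Unless stated otherwise,
\[
1<p\leq 2,\qquad s:=\frac{d+2}{d}\,p',\qquad\text{so that}\qquad p\leq p'<s<q<\infty.
\]
We often use the identity $\Ea(e_wf)(z)=\Ea f(z+w)$.

\section{Preliminaries}\label{S:preliminaries}

\subsection{The $L^s$ estimate away from the origin}
The Stein--Tomas theorem \cite[Chapter IX, \S2.1]{Stein1993} says that the extension operator of a compact piece of a smooth hypersurface in $\bR^{d+1}$ with nonvanishing Gaussian curvature maps $L^2$ boundedly into $L^{2(d+2)/d}(\bR^{d+1})$. The Hessian of $|\xi|^\alpha$ has determinant $\alpha^d(\alpha-1)|\xi|^{d(\alpha-2)}$, so
\begin{equation}\label{E:ST}
\|\Ea f\|_{2(d+2)/d}\lesssim\|f\|_2\qquad\text{for $f$ supported in }\{1\leq|\xi|\leq2\}.
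\end{equation}

\begin{lem}[High frequency gain]\label{L:gain}
If $\rho>0$ and $f\in L^p$ is supported in $\{|\xi|\geq\rho\}$, then
\[
\|\Ea f\|_s\lesssim\rho^{-(\alpha-2)/s}\|f\|_p .
\]
\end{lem}
\begin{proof}
Interpolating \eqref{E:ST} with $\|\Ea f\|_\infty\leq\|f\|_1$ gives $\|\Ea f\|_s\lesssim\|f\|_p$ for $f$ supported in $\{1\leq|\xi|\leq2\}$. The dilation $\mathcal{G}(h,0)$ preserves $\|f\|_p$ and multiplies $\|\Ea f\|_s$ by $h^{d/p'-(d+\alpha)/s}=h^{-(\alpha-2)/s}$. Hence $\|\Ea f\|_s\lesssim h^{-(\alpha-2)/s}\|f\|_p$ for $f$ supported in $\{h\leq|\xi|\leq 2h\}$. Now sum over $h=2^k\rho$, $k\geq0$.
\end{proof}

\begin{rem}
Even \eqref{E:extension} need not be quoted, since it follows from this lemma by the splitting of Chemin--Xu \cite{CX1997}. Let $f$ be compactly supported with $\|f\|_p=1$, and put $b_l:=\|f\chi_{\{2^l\leq|\xi|<2^{l+1}\}}\|_p$. H\"older's inequality gives $|\Ea(f\chi_{\{|\xi|<2^k\}})|\leq\lambda_k:=C2^{kd/p'}$. Thus $|\Ea(f\chi_{\{|\xi|\geq2^k\}})|>\lambda_k$ wherever $|\Ea f|>2\lambda_k$. By the inequalities of Chebyshev and Young, and since $(q-s)d/p'=\alpha-2$,
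\[
\|\Ea f\|_q^q\lesssim\sum_{k\in\bZ}\lambda_k^{q-s}\|\Ea(f\chi_{\{|\xi|\geq2^k\}})\|_s^s\lesssim\sum_{k\in\bZ}\Big(\sum_{l\geq k}2^{-(l-k)(\alpha-2)/s}\,b_l\Big)^s\lesssim\sum_{l\in\bZ}b_l^s\leq1.
\]
\end{rem}

\subsection{The $L^p$ quasi-orthogonality}
The next lemma is a form of Stovall's inequality \cite[Proposition 4.1(ii)]{Stovall2020}. It requires no assumption on the size or the support of the functions.

\begin{lem}[Hausdorff--Young inequality for weak limits]\label{L:HY}
Let $\|f_n\|_p\leq1$, and let $z_n^1,\dots,z_n^J\in\bR^{d+1}$ satisfy $|z_n^j-z_n^k|\to\infty$ for $j\neq k$. If $e_{z_n^j}f_n\rightharpoonup\phi^j$ weakly in $L^p$ for each $j$, then
\[
\sum_{j=1}^J\|\phi^j\|_p^{p'}\leq1.
\]
\end{lem}
\begin{proof}
Let $S\subset\bR^d$ have finite positive measure, and equip it with the probability measure $\mathrm{d}\xi/|S|$. The function $\Ea\chi_S$ is uniformly continuous and lies in $L^q$, so it vanishes at infinity. Therefore the Gram matrix $\big(|S|^{-1}\Ea\chi_S(z_n^j-z_n^k)\big)_{j,k}$ of the functions $e_{z_n^j}$ in $L^2(S)$ tends to the identity. So the map
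\[
T_n:(c_1,\dots,c_J)\mapsto\sum_jc_je_{z_n^j}
\]
has norm $1+o(1)$ from $\ell^2$ to $L^2(S)$. It has norm at most $1$ from $\ell^1$ to $L^\infty(S)$. By the Riesz--Thorin theorem, its norm from $\ell^p$ to $L^{p'}(S)$ is at most $1+o(1)$.

Now let $u_1,\dots,u_J\in L^{p'}(\bR^d)$ be simple functions. The set where they do not all vanish splits into finitely many sets $S$ on which every $u_j$ is constant. Applying the bound for $T_n$ on each $S$, and then the triangle inequality in $L^{p'/p}$, we get
\[
\limsup_{n\to\infty}\Big\|\sum_je_{z_n^j}u_j\Big\|_{p'}\leq\Big\|\Big(\sum_j|u_j|^p\Big)^{1/p}\Big\|_{p'}\leq\Big(\sum_j\|u_j\|_{p'}^p\Big)^{1/p}.
\]
Consequently
\[
\Big|\sum_j\int\phi^ju_j\Big|=\lim_{n\to\infty}\Big|\int f_n\sum_je_{z_n^j}u_j\Big|\leq\Big(\sum_j\|u_j\|_{p'}^p\Big)^{1/p}.
\]
Simple functions are dense in $L^{p'}$, so the lemma follows by duality.
\end{proof}

\section{The $L^p$ convergence}\label{S:convergence}
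Let $\{f_n\}$ be an extremal sequence. After dilating each term, we assume throughout this section that
\begin{equation}\label{E:median}
\int_{|\xi|\leq1}|f_n|^p\ddd\xi=\frac12 .
\end{equation}
For $R>1$ and any function $f$ on $\bR^d$, write $f^R:=f\chi_{\{1/R\leq|\xi|\leq R\}}$.

\subsection{Frequency localization}
We first show that distant scales hardly interact.

\begin{lem}[Separation of scales]\label{L:scales}
Let $\rho>0$ and $L\geq 1$. Suppose that $g_1$ is supported in $\{|\xi|\leq\rho\}$, that $g_2$ is supported in $\{|\xi|\geq L\rho\}$, and that $\|g_1\|_p,\|g_2\|_p\leq1$. Then, with $C=C(d,\alpha,p)$,
\[
\|\Ea(g_1+g_2)\|_q\leq M\big(\|g_1\|_p^q+\|g_2\|_p^q\big)^{1/q}+CL^{-(\alpha-2)/q}.
\]
\end{lem}
\begin{proof}
By scaling we may take $\rho=1$. Then $\|\Ea g_1\|_\infty\leq\|g_1\|_1\lesssim1$, while $\|\Ea g_2\|_s^s\lesssim L^{2-\alpha}$ by Lemma~\ref{L:gain}. Put $\Omega:=\{|\Ea g_2|>1\}$ and write
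\[
\Ea(g_1+g_2)=\big(\chi_{\Omega^c}\Ea g_1+\chi_\Omega\Ea g_2\big)+\big(\chi_\Omega\Ea g_1+\chi_{\Omega^c}\Ea g_2\big).
\]
The two terms in the first bracket have disjoint supports, so this bracket has $L^q$ norm at most $M(\|g_1\|_p^q+\|g_2\|_p^q)^{1/q}$. For the second bracket, $s<q$ gives
\[
\int_\Omega|\Ea g_1|^q+\int_{\Omega^c}|\Ea g_2|^q\lesssim|\Omega|+\int_{\Omega^c}|\Ea g_2|^s\leq\|\Ea g_2\|_s^s\lesssim L^{2-\alpha}.\qedhere
\]
\end{proof}

\begin{pro}[Frequency localization]\label{P:frequency}
We have $\displaystyle\lim_{R\to\infty}\limsup_{n\to\infty}\|f_n-f_n^R\|_p=0$.
\end{pro}
\begin{proof}
Fix $n$ and an integer $L\geq2$. Call a shell $\{L^k<|\xi|\leq L^{k+1}\}$ \textit{light} if the integral of $|f_n|^p$ over it is at most $1/L$. Given a light shell, set
\[
g_1:=f_n\chi_{\{|\xi|\leq L^k\}},\qquad g_2:=f_n\chi_{\{|\xi|>L^{k+1}\}},\qquad m:=\min\{\|g_1\|_p^p,\|g_2\|_p^p\}\leq\tfrac12 .
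\]
Since $q>p$,
\[
\|g_1\|_p^q+\|g_2\|_p^q\leq(1-m)+m^{q/p}\leq1-cm,\qquad c:=1-2^{1-q/p}>0.
\]
Lemma~\ref{L:scales} and the bound $\|f_n-g_1-g_2\|_p\leq L^{-1/p}$ now give
\[
\|\Ea f_n\|_q\leq M(1-cm)^{1/q}+CL^{-(\alpha-2)/q}+ML^{-1/p}.
\]
As $(1-cm)^{1/q}\leq1-cm/q$, it follows that
\begin{equation}\label{E:m}
m\lesssim\big(M-\|\Ea f_n\|_q\big)+L^{-(\alpha-2)/q}+L^{-1/p}.
\end{equation}

Among any $L$ of these shells, at least one is light. Choose a light shell with $0\leq k<L$. By \eqref{E:median}, $m=\|g_2\|_p^p\geq\int_{|\xi|>L^L}|f_n|^p$. Next choose a light shell with $-L\leq k<0$. This time $m=\|g_1\|_p^p\geq\int_{|\xi|\leq L^{-L}}|f_n|^p$. Hence, for all $R\geq L^L$, the right side of \eqref{E:m} also controls $\|f_n-f_n^R\|_p^p$. Let $n\to\infty$ and then $L\to\infty$.
\end{proof}

\subsection{Space-time localization}
Let $Q:=[0,1)^{d+1}$, and tile $\bR^{d+1}$ by the cubes $z+Q$, $z\in\bZ^{d+1}$. For each $n$, choose distinct points $z_n^1,z_n^2,\ldots\in\bZ^{d+1}$ successively, each time maximizing
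\[
a_n^j:=\int_{z_n^j+Q}|\Ea f_n|^q
\]
among the points not yet chosen. The integrals over all the cubes are summable, so the maxima exist and every cube with a positive integral is eventually chosen. Thus
\begin{equation}\label{E:total}
\sum_{j\geq1}a_n^j=\|\Ea f_n\|_q^q\longrightarrow M^q .
\end{equation}

Since $f_n^R$ is supported in $\{1/R\leq|\xi|\leq R\}$, H\"older's inequality and Lemma~\ref{L:gain} give a constant $C_R$, independent of $n$, such that
\begin{equation}\label{E:CR}
\|\Ea f_n^R\|_\infty+\|\nabla\Ea f_n^R\|_\infty+\|\Ea f_n^R\|_s\leq C_R .
\end{equation}

\begin{lem}[Few cubes suffice]\label{L:tails}
We have $\displaystyle\lim_{J\to\infty}\limsup_{n\to\infty}\sum_{j>J}a_n^j=0$.
\end{lem}
\begin{proof}
Fix $R>1$ and $\lambda>0$. Call a cube \textit{heavy} if $|\Ea f_n^R|>\lambda$ at one of its points. By \eqref{E:CR}, $|\Ea f_n^R|\geq\lambda/2$ within distance $\lambda/(2C_R)$ of that point. So the integral of $|\Ea f_n^R|^s$ over a heavy cube is at least some $c(R,\lambda)>0$. By \eqref{E:CR} again, there are at most $J_0=J_0(R,\lambda)$ heavy cubes.

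Let $U$ be the union of the other cubes, and let $J\geq J_0$. The first $J$ cubes of our list carry at least as much of $\int|\Ea f_n|^q$ as the heavy cubes do. Hence
\[
\Big(\sum_{j>J}a_n^j\Big)^{1/q}\leq\|\Ea f_n\|_{L^q(U)}\leq\|\Ea f_n^R\|_{L^q(U)}+M\|f_n-f_n^R\|_p\leq\big(\lambda^{q-s}C_R^s\big)^{1/q}+M\|f_n-f_n^R\|_p .
\]
Let $n\to\infty$, $J\to\infty$, $\lambda\to0$ and $R\to\infty$, in this order, and use Proposition~\ref{P:frequency}.
\end{proof}

\begin{lem}[Local convergence]\label{L:local}
If $z_n\in\bR^{d+1}$ and $e_{z_n}f_n\rightharpoonup\phi$ weakly in $L^p$, then $\Ea(e_{z_n}f_n)\to\Ea\phi$ in $L^q(K)$ for every bounded measurable set $K\subset\bR^{d+1}$.
\end{lem}
\begin{proof}
For each $z$, the function $e_z\chi_{\{1/R\leq|\xi|\leq R\}}$ lies in $L^{p'}$. So $\Ea(e_{z_n}f_n^R)\to\Ea\phi^R$ pointwise. By \eqref{E:CR} and dominated convergence, this convergence also holds in $L^q(K)$. Therefore
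\[
\limsup_{n\to\infty}\|\Ea(e_{z_n}f_n)-\Ea\phi\|_{L^q(K)}\leq M\limsup_{n\to\infty}\|f_n-f_n^R\|_p+M\|\phi-\phi^R\|_p .
\]
The right side tends to $0$ as $R\to\infty$, by Proposition~\ref{P:frequency}.
\end{proof}

\subsection{The $L^p$ convergence}
It remains to compare the $L^q$ mass of the cubes with Lemma~\ref{L:HY}.

\begin{proof}[\textbf{Proof of Theorem \ref{T:main}}]
If $p=1$, then $q=\infty$ and $M_{\alpha,1}=1$. Every $f\geq0$ with $\int f=1$ is an extremal, because $\Ea f$ is continuous and $\Ea f(0)=1$.

Let $1<p\leq2$, and keep the notation above. By weak compactness and a diagonal argument, we pass to a subsequence along which, for all $j,k\geq1$:
\begin{itemize}
\item $e_{z_n^j}f_n$ converges weakly in $L^p$ to some $\phi^j$;
\item the lattice point $z_n^k-z_n^j$ is either eventually constant or tends to infinity.
\end{itemize}
Write $k\sim j$ if $z_n^k-z_n^j$ is eventually constant. This is an equivalence relation. Let $\mathcal{J}$ contain exactly one index from each class.

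Fix $j\in\mathcal{J}$. For $k\sim j$, let $w^k\in\bZ^{d+1}$ be the eventual value of $z_n^k-z_n^j$. By Lemma~\ref{L:local},
\[
\lim_{n\to\infty}a_n^k=\lim_{n\to\infty}\int_{w^k+Q}|\Ea(e_{z_n^j}f_n)|^q=\int_{w^k+Q}|\Ea\phi^j|^q .
\]
Within one class the points $w^k$ are distinct, so the cubes $w^k+Q$ are disjoint. Lemma~\ref{L:tails} allows us to pass to the limit term by term in \eqref{E:total}, and we obtain
\[
M^q=\sum_{j\in\mathcal{J}}\sum_{k\sim j}\int_{w^k+Q}|\Ea\phi^j|^q\leq\sum_{j\in\mathcal{J}}\|\Ea\phi^j\|_q^q\leq M^q\sum_{j\in\mathcal{J}}\|\phi^j\|_p^q .
\]
On the other hand, Lemma~\ref{L:HY} applies to every finite subset of $\mathcal{J}$. Hence
\begin{equation}\label{E:compare}
\sum_{j\in\mathcal{J}}\|\phi^j\|_p^{p'}\leq1\leq\sum_{j\in\mathcal{J}}\|\phi^j\|_p^q .
\end{equation}
Each $\|\phi^j\|_p$ is at most $1$, and $t^q<t^{p'}$ for $0<t<1$. So \eqref{E:compare} forces $\|\phi^j\|_p=1$ for some $j$.

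In $L^p$ with $1<p<\infty$, weak convergence together with convergence of the norms implies strong convergence \cite[Theorem 2.11]{LL2001}. Thus $e_{z_n^j}f_n\to\phi^j$ in $L^p$. We have applied only a dilation and a modulation to each term of the original sequence, so that sequence is precompact up to symmetries. Finally, $\|\Ea\phi^j\|_q=M$ by continuity, so $\phi^j$ is an extremal.
\end{proof}

\begin{rem}
Suppose that \eqref{E:extension} holds for a pair $(p_0,q_0)$ with $2<p_0<q_0$. Then Theorem~\ref{T:main} extends to $2<p<p_0$. Indeed, for such $p$ we have $M<\infty$ by interpolation and $q>p$, and only two changes are needed.

First, interpolating \eqref{E:ST} with the assumed estimate gives an $L^p\to L^s$ bound on $\{1\leq|\xi|\leq2\}$ for some $s<q$. With this $s$, Lemma~\ref{L:gain} and its consequences hold with $\alpha-2$ replaced by $(q-s)d/p'>0$.

Second, since $p'<2$, the norm of $T_n$ from $\ell^{p'}$ to $L^{p'}(S)$ is at most its norm from $\ell^2$ to $L^2(S)$. The proof of Lemma~\ref{L:HY} then gives $\sum_j\|\phi^j\|_p^p\leq1$. So \eqref{E:compare} holds with $p$ in place of $p'$, and $q>p$ finishes the argument.
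\end{rem}

\begin{thebibliography}{99}

\bibitem{BCK2011} H. Bahouri, A. Cohen and G. Koch, \textit{A general wavelet-based profile decomposition in the critical embedding of function spaces}, Confluentes Math. \textbf{3} (2011), 387--411.

\bibitem{BS2023} C. Biswas and B. Stovall, \textit{Existence of extremizers for Fourier restriction to the moment curve}, Trans. Amer. Math. Soc. \textbf{376} (2023), 3473--3492.

\bibitem{BOS2026} B. Bruce, D. Oliveira e Silva and B. Stovall, \textit{Existence of maximizers for $L^p$ Fourier extension from the hyperbolic paraboloid}, arXiv:2607.13181.

\bibitem{CX1997} J.-Y. Chemin and C.-J. Xu, \textit{Inclusions de Sobolev en calcul de Weyl--H\"ormander et champs de vecteurs sous-elliptiques}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{30} (1997), 719--751.

\bibitem{DLY2024} B. Di, N. Liu and D. Yan, \textit{On $L^p$ extremals for Fourier extension estimate to fractional surface}, arXiv:2406.10693.

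\bibitem{DY2024} B. Di and D. Yan, \textit{Sharp Fourier extension on fractional surfaces}, arXiv:2209.06981.

\bibitem{FVV2011} L. Fanelli, L. Vega and N. Visciglia, \textit{On the existence of maximizers for a family of restriction theorems}, Bull. Lond. Math. Soc. \textbf{43} (2011), 811--817.

\bibitem{FVV2012} L. Fanelli, L. Vega and N. Visciglia, \textit{Existence of maximizers for Sobolev--Strichartz inequalities}, Adv. Math. \textbf{229} (2012), 1912--1923.

\bibitem{FS2024} T. C. Flock and B. Stovall, \textit{On extremizing sequences for adjoint Fourier restriction to the sphere}, arXiv:2204.10361.

\bibitem{Jaffard1999} S. Jaffard, \textit{Analysis of the lack of compactness in the critical Sobolev embeddings}, J. Funct. Anal. \textbf{161} (1999), 384--396.

\bibitem{KPV1991} C. E. Kenig, G. Ponce and L. Vega, \textit{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

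\bibitem{LL2001} E. H. Lieb and M. Loss, \textit{Analysis}, 2nd ed., Graduate Studies in Mathematics 14, American Mathematical Society, 2001.

\bibitem{Lions1984} P.-L. Lions, \textit{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145.

\bibitem{NOST2023} G. Negro, D. Oliveira e Silva, B. Stovall and J. Tautges, \textit{Exponentials rarely maximize Fourier extension inequalities for cones}, arXiv:2302.00356.

\bibitem{Stein1993} E. M. Stein, \textit{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Stovall2020} B. Stovall, \textit{Extremizability of Fourier restriction to the paraboloid}, Adv. Math. \textbf{360} (2020), 106898.

\bibitem{Tao2003} T. Tao, \textit{A sharp bilinear restriction estimate for paraboloids}, Geom. Funct. Anal. \textbf{13} (2003), 1359--1384.

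\end{thebibliography}

\end{document}
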